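\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{conjx}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
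\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HH}{\mathbf H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mg}{\mathrm{mag}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ab}{Ab}

\title[Chern--Simons-matter vacua and magnetic quivers]{Affine Lie superalgebras, Chern--Simons-matter vacua, and magnetic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the coordinate ring of a branch of vacua of a three-dimensional $\cN=4$ Chern--Simons-matter theory. It is a convolution algebra on the affine Grassmannian, with coefficients in the Ext groups between Hecke modifications of the vacuum module of an affine Lie superalgebra.

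For unitary quivers we identify this algebra with the Braverman--Finkelberg--Nakajima Coulomb branch algebra of an explicit magnetic quiver. We assume that along each chain of hypermultiplets the ranks have no peak and jump by at most the level. In this range, which contains all ABJM and ABJ theories, this proves the magnetic quiver conjecture of Marino and Sperling as an isomorphism of graded rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A three-dimensional $\cN=4$ gauge theory without Chern--Simons terms has two distinguished branches of vacua. The Higgs branch is a Hamiltonian reduction. The Coulomb branch is the spectrum of the convolution algebra of Braverman, Finkelberg and Nakajima \cite{BFN}.

There is a second family of $\cN=4$ gauge theories, in which the gauge fields have a Chern--Simons action \cite{GW,HLLLP,IK}. It contains the theories of M2-branes \cite{ABJM,ABJ}. These theories also have two branches, one for hypermultiplets and one for twisted hypermultiplets, but neither of the two constructions applies to them. The reason is the Gauss law. A Chern--Simons term gives a monopole an electric charge, which has to be cancelled by matter fields.

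For instance, take $U(1)_k\times U(1)_{-k}$ with $k>0$ and one hypermultiplet $(a,b)$. A monopole of flux $(j,j)$ must be dressed by $b^{kj}$ or by $a^{-kj}$, according to the sign of $j$. The resulting ring is
\[
\C[a^k,b^k,ab]=\C[\C^2/\Z_k].
\]
For nonabelian groups, the same reasoning gives formulas for the Hilbert series \cite{CMZ}. To our knowledge, no construction of the ring has been available in that case. In this article we give one, and compute it for unitary quivers.

\subsection{Hecke modifications of the vacuum module}
By \cite{GW}, the gauge fields and hypermultiplets form a Lie superalgebra $\fg=\fg_0\oplus\fg_1$, and the Chern--Simons levels give a nondegenerate invariant form $(\ ,\ )$ on it. A topological twist of the theory is Chern--Simons theory for $\fg$ \cite{KS}. This leads us to the vacuum module $\V$ of the affine superalgebra $\widehat\fg$.

Let $G'$ be the reductive group with Lie algebra $\fg_0$. An element $g$ of the loop group of $G'$ twists $\V$ to a module $\V_g$. The complexes $\RHom(\V_g,\V)$ are the costalks of a ring object $\cB$ on the affine Grassmannian of $G'$. Let $G\to G'$ be the gauge group, and let the twisted hypermultiplets be $N\oplus N^*$ for a representation $N$ of $G$. They contribute the ring object $\cR_N$ of \cite{BFNring}. We define
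\begin{equation}\label{eq:def}
\cA=\HH_{G(\cO)}\bigl(\Gr_G,\ \cR_N\otimes^!\cB\bigr).
\end{equation}
For $\fg=0$ this is the Coulomb branch algebra $\cC(G,N)$ of \cite{BFN}. We take $\cA$ as the definition of the coordinate ring of the hypermultiplet branch. The other branch is obtained by exchanging the two kinds of matter.

Our first result shows that \eqref{eq:def} reproduces the Gauss law. For a cocharacter $\lambda$ of $G'$, let $G'_\lambda$ and $\fg^\lambda$ be its centralizers, and let $\cB_\lambda$ be the costalk of $\cB$ at $t^\lambda$. Summing over the roots of $\fg$, set
\[
s(\lambda)=\tfrac14\sum_{\alpha\text{ odd}}|\alpha(\lambda)|-\tfrac14\sum_{\alpha\text{ even}}|\alpha(\lambda)|,
\qquad
D(\lambda)=\tfrac12\sum_{\alpha\text{ even}}|\alpha(\lambda)|.
\]

\begin{thmx}\label{thm:A}
If $s(\lambda)>0$, then $\cB_\lambda=0$. If $s(\lambda)=0$, then
\[
\HH_{G'_\lambda}(\cB_\lambda)\cong\bigl(\C[\fg_1^\lambda]\otimes\C_{(\lambda,\cdot)}\bigr)^{G'_\lambda}[-D(\lambda)],
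\]
where linear functions on $\fg_1^\lambda$ have degree one. An invariant polynomial $p\in\HH_{G'_\lambda}$ acts by multiplication by the function $x\mapsto p(x^2)$, where $x^2=\frac12[x,x]$.
\end{thmx}

\subsection{Magnetic quivers}\label{sec:intro-quiver}
A \emph{Chern--Simons quiver} is a finite quiver with a rank $n_v\geq0$ at each vertex and with two kinds of edges. A \emph{twisted edge} $v\to w$ contributes $\Hom(\C^{n_v},\C^{n_w})$ to $N$. A \emph{hyper edge} $e\colon v\to w$ carries a nonzero integer $k_e$, and contributes to $\fg$ the summand $\gl(n_v|n_w)$ with the form $k_e\str(XY)$. The gauge group is $G=\prod_v\GL_{n_v}$.

The $\cN=4$ theories of \cite{GW,HLLLP,IK} correspond to equioriented linear and cyclic quivers in which all $k_e$ are equal to one integer $k$. Twisted edges are then NS5-branes and hyper edges are $(1,k)$-fivebranes. The following was proposed in \cite{MS}; see also \cite[\S2.3.3]{San}.

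\begin{conjx}[Marino--Sperling]
Each branch of such a theory is the Coulomb branch of an ordinary framed quiver, its magnetic quiver, which is read off from the brane configuration.
\end{conjx}

\begin{definition}\label{def:reduced}
A Chern--Simons quiver is \emph{reduced} if the following hold.
\begin{enumerate}
\item The vertices and the hyper edges form a forest. Each tree $\tau$ of the forest has a root such that the ranks increase weakly away from the root.
\item For every hyper edge $e\colon v\to w$, the jump $l_e=|n_v-n_w|$ is at most $|k_e|$.
\end{enumerate}
\end{definition}

The brane rule is to treat a $(1,k)$-fivebrane as $|k|$ D5-branes, on each of which at most one D3-brane ends. For a reduced quiver it gives the following. Let $m_\tau$ be the rank at the root of $\tau$, and set
\begin{equation}\label{eq:mag}
H=\prod_\tau\GL_{m_\tau},\qquad
N_{\mg}=N|_H\oplus\bigoplus_\tau\bigoplus_{e\in\tau}(\C^{m_\tau})^{\oplus(|k_e|-l_e)}.
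\end{equation}
Here $H$ is embedded in $G$ by $g\mapsto g\oplus1$ at each vertex of $\tau$. Up to trivial summands and dualizing some framing summands, $(H,N_{\mg})$ is a framed quiver gauge theory. Our main result is the following.

\begin{thmx}\label{thm:B}
For every reduced Chern--Simons quiver there is an isomorphism of graded algebras
\[
\cA\cong\cC(H,N_{\mg}).
\]
In particular $\cA$ is commutative and finitely generated.
\end{thmx}

\begin{corx}\label{cor:C}
For a reduced quiver, $\Spec\cA$ is a normal variety of dimension $2\sum_\tau m_\tau$ with symplectic singularities. Moreover, for $k>0$:
\begin{enumerate}
\item For the ABJ(M) theory $U(n)_k\times U(n+l)_{-k}$ with $0\le l\le k$, it is $\Sym^n(\C^2/\Z_k)$.
\item For a cyclic quiver of constant rank with $p\geq2$ twisted edges and $q\ge1$ hyper edges of level $k$, it is a partially compactified moduli space of $SU(p)$-instantons on $\C^2/\Z_{kq}$.
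\item It is invariant under any Giveon--Kutasov move relating two reduced quivers.
\end{enumerate}
\end{corx}

Descriptions of the kind in (2) were predicted from Hilbert series in \cite{CMZ}.

The proof has three steps. The Sugawara construction restricts $\Ext(\V_g,\V)$ to a single eigenspace of a spin operator, and an elementary inequality then shows that only the cocharacters of $H$ contribute. Next, products are computed by restriction to a sum of copies of $\mathfrak{sl}(1|1)$. Finally, both sides of Theorem~\ref{thm:B} are embedded in the same Laurent polynomial ring and compared there.

\subsection{Further directions and related works}

\subsubsection{Quivers that are not reduced}
Moving a $(1,k)$-fivebrane across an NS5-brane changes its jump by $k$ and is expected to preserve the theory \cite{GK}. Condition (2) of Definition~\ref{def:reduced} is thus a choice of duality frame. The algebra $\cA$ is defined for every quiver, but we do not prove that it is invariant under moves which leave the reduced range. So we do not prove the conjecture for a quiver that is not reduced. We also do not treat quantizations or orthosymplectic quivers.

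\subsubsection{Related works}
Costello, Creutzig and Gaiotto \cite{CCG} study branches of vacua as self-extension algebras of the vacuum module of a boundary vertex algebra. Boundary vertex algebras for Chern--Simons-matter theories are described by Garner \cite{Gar}, and $U(1|1)$ Chern--Simons theory is studied by Garner and Niu \cite{GN}. Definition \eqref{eq:def} follows this philosophy, but incorporates monopoles by convolution. The Hecke action on modules over an affine algebra is due to Beilinson and Drinfeld \cite[\S7]{BD}. Abelian theories are treated by physical methods in \cite{Ass}, and quantizations are considered in \cite{San}.

\subsection{Structure of the paper}
Section~\ref{sec:setup} recalls ring objects and Coulomb branches, and Section~\ref{sec:B} constructs $\cB$. In Section~\ref{sec:costalk} we compute its costalks and prove Theorem~\ref{thm:A}. Section~\ref{sec:prod} computes products. Theorem~\ref{thm:B} and Corollary~\ref{cor:C} are proved in Section~\ref{sec:proof}.

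\subsection{Conventions}
\begin{itemize}
\item We set $\cO=\C[[t]]$ and $\cK=\C((t))$. Reductive groups are connected. We write $\HH_G$ for the equivariant cohomology of a point, with complex coefficients.
\item Sheaves are complexes of $D$-modules valued in super vector spaces, and are pulled back by $!$. Symmetric algebras obey the sign rule for degree and parity.
\item The identification of $\HH_G$ with invariant polynomials is scaled so that no constant appears in the last statement of Theorem~\ref{thm:A}.
\item For $j\in\Z$ we set $j_\pm=\max(\pm j,0)$. For $\mu\in\Z^m$ we set $|\mu|=\sum_i|\mu_i|$. The symbol $\doteq$ means equality up to a nonzero constant.
\end{itemize}

\section{Setup}\label{sec:setup}

\subsection{Ring objects}
Let $G$ be reductive with maximal torus $T$. Write $\Gr_G=G(\cK)/G(\cO)$ and $\Hk_G=G(\cK)\backslash(\Gr_G\times\Gr_G)$. A \emph{ring object} is a sheaf $\cF$ on $\Hk_G$ with a unital associative composition
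\[
p_{12}^!\cF\otimes^!p_{23}^!\cF\longrightarrow p_{13}^!\cF
\]
on triples of points. Since $p_{13}$ is ind-proper, this is the same as an algebra for convolution \cite{BFNring}. Ring objects are stable under $\otimes^!$ and under pullback along group homomorphisms.

The cohomology $\HH(\cF)$ is the direct limit of the groups $\HH_{G(\cO)}(Z,\cF|_Z)$, where $Z\subset\Gr_G$ runs over closed finite unions of orbits. It is an associative algebra.

Let $\cF_\lambda$ be the costalk at $t^\lambda$. All our costalks are bounded below. The orbit $\Gr^\lambda$ has cohomology $\HH_{G_\lambda}(\cF_\lambda)[2\dim\Gr^\lambda]$. The Euler class of its tangent space at $t^\lambda$ is
\[
\Eu_G(\lambda)=\prod_{\alpha(\lambda)>0}\alpha^{\alpha(\lambda)}.
\]

\subsection{Localization}
We need the abelianization of \cite[\S5]{BFN} for a torus that need not be maximal. Let $S\subset T$ be a subtorus with cocharacter lattice $\Lambda$ and centralizer $L$. Set
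\[
\fp=\ker(\HH_L\to\HH_S),\qquad E(\cF)=\bigoplus_{\mu\in\Lambda}\HH_L(\cF_\mu).
\]
Since $\Lambda$ is central in $L$, composition makes $E(\cF)$ an $\HH_L$-algebra.

\begin{lemma}\label{lem:loc}
Assume that $\HH_{L_\mu}(\cF_\mu)_\fp=0$ for every cocharacter $\mu\notin\Lambda$ of $T$. Then there is a natural algebra homomorphism $\HH(\cF)\to E(\cF)_\fp$ with the following property.

Suppose that a class is supported on $Z$. Then its $\mu$-component vanishes unless $t^\mu\in Z$. If $\lambda\in\Lambda$, if $\Gr^\lambda$ is open in $Z$, and if the class restricts to $r\in\HH_{G_\lambda}(\cF_\lambda)$ on this orbit, then its $\lambda$-component is $r/\Eu_G(\lambda)$.
\end{lemma}

\begin{proof}
Convolution makes $M=\HH_L(\Gr_G,\cF)=\HH_L\otimes_{\HH_G}\HH(\cF)$ a bimodule over $E(\cF)$ and $\HH(\cF)$. The pushforward $E(\cF)\to M$ is $r\mapsto r\cdot1$.

The two maps $\Hk_G\to BG$ agree on cohomology, as one checks at the $T$-fixed points. Hence $\HH_G$ is central in $\HH(\cF)$, so $M$ is an algebra, and the pushforward is multiplicative.

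The $S$-fixed locus of $\Gr_G$ is $\Gr_L$. By the localization theorem, $M_\fp$ is the localized cohomology of $\Gr_L$. By assumption only the points $t^\mu$ with $\mu\in\Lambda$ contribute to it. Thus $E(\cF)_\fp\cong M_\fp$, which gives the homomorphism.

The same argument applies to $Z$. Finally, $t^\lambda$ is an isolated $S$-fixed point of $\Gr^\lambda$, and pushforward from it followed by restriction is multiplication by $\Eu_G(\lambda)\notin\fp$.
\end{proof}

\subsection{Coulomb branches}\label{sec:BFN}
For a representation $N$ of $G$, the ring object $\cR_N$ satisfies $\HH(\cR_N)=\cC(G,N)$. Taking the product over the weights of $N$, set
\[
e_N(\lambda)=\prod_\chi\chi^{\chi(\lambda)_-}.
\]
We use three known facts.
\begin{enumerate}
\item[(C1)] The costalk of $\cR_N$ at $t^\lambda$ is a line in even degree. Sending its generator to $e_N(\lambda)z^\lambda$ is multiplicative, where $z^\lambda$ is the standard basis of the group algebra of the cocharacter lattice \cite[\S4]{BFN}.
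\item[(C2)] For $S=T$, Lemma~\ref{lem:loc} and (C1) embed $\cC(G,N)$ in the Weyl invariants of $\bigoplus_\lambda\C(\mathfrak t)z^\lambda$. For each $\lambda$ and each $f\in\HH_{G_\lambda}$, there is a class supported on $\overline{\Gr^\lambda}$ whose $z^\lambda$-coefficient is $fe_N(\lambda)/\Eu_G(\lambda)$ \cite[\S\S5--6]{BFN}.
\item[(C3)] For a framed quiver gauge theory, $\cC(G,N)$ is generated by the classes in (C2) for which all entries of $\lambda$ lie in $\{0,1\}$, or all lie in $\{0,-1\}$. See \cite[\S6]{BFN} and \cite[Prop.~3.1]{Wee}.
\end{enumerate}
Fact (C3) depends only on the arrangement of root and weight hyperplanes, whose closed chambers are generated by these $\lambda$. So it is unaffected by dualizing summands of $N$ or by adding trivial ones.

When we state results on gradings, we shift degrees on each component of $\Gr_G$ so that the generator in (C1) has degree $\sum_\chi|\chi(\lambda)|$. This is the grading of the monopole formula.

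\section{The ring object of an affine superalgebra}\label{sec:B}

\subsection{Levels}
Let $\fg$ be a finite-dimensional Lie superalgebra whose even part is the Lie algebra of a reductive group $G'$ acting on $\fg$. Let $(\ ,\ )$ be an even, supersymmetric, nondegenerate invariant form. Set
\[
\kappa(X,Y)=(X,Y)-\tfrac12\str(\ad X\ad Y).
\]
Let $\widehat\fg=\fg(\cK)\oplus\C$ be the affine superalgebra of level $\kappa$. The central element $1$ acts as the identity on all modules. The vacuum module $\V$ is induced from the trivial module of $\fg(\cO)$.

We fix a central extension $\widehat G'$ of $G'(\cK)$ by $\C^\times$ with Lie algebra $\widehat\fg_0$, split over $G'(\cO)$. Its existence is the integrality condition on the levels. For $\gl(n|n')$ with the form $k\str(XY)$ we have
\begin{equation}\label{eq:kappa}
\kappa(X,Y)=(k-n+n')\str(XY)+\str X\,\str Y.
\end{equation}
In this case we take the product of the determinant extensions of the representations $\C^n$, $\C^{n'}$ and $\det/\det'$, with exponents $k-n+n'$, $-(k-n+n')$ and $1$. It splits canonically over the loop group of the diagonal subgroup $\GL_{\min(n,n')}$.

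\subsection{Construction}
Since $D$-modules satisfy $h$-descent, it is enough to construct $\cB$ naturally on smooth affine test varieties $\Spec R$. For $g\in\widehat G'(R)$, let $\V_g$ be $\V\otimes R$ with $X\in\widehat\fg_R$ acting as $\Ad_g^{-1}X$. Set
\[
\cB(g,h)=\RHom(\V_h,\V_g),
\]
computed in smooth $\widehat\fg_R$-modules. By Shapiro's lemma this is the continuous Chevalley--Eilenberg complex of $\Ad_h\fg(\cO)$ with coefficients in $\V_g$. It consists of free $R$-modules and commutes with base change. It has the following structures.
\begin{enumerate}
\item The operator $d+g^{-1}dg$ is a flat connection on $\V_g$, compatible with the trivial connection on $\widehat\fg_R$. So $\cB(g,h)$ is a complex of $D$-modules.
\item An $R$-point $u$ of $G'(\cO)\times\C^\times$ acts on $\V\otimes R$. This action is a horizontal isomorphism $\V_{gu}\cong\V_g$.
\item Left multiplication of $g$ and $h$ by $u\in\widehat G'(R)$ twists both modules by the same automorphism. It changes both connections by the action of the same element $u^{-1}du$, which cancels in $\RHom$.
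\item Composition gives associative horizontal maps $\cB(g_1,g_2)\otimes\cB(g_2,g_3)\to\cB(g_1,g_3)$.
\end{enumerate}
By (1)--(3), $\cB$ descends to $\Hk_{G'}$. By (4) it is a ring object. We use the same letter for its pullback along $G\to G'$. This completes the definition \eqref{eq:def}. For a direct sum of superalgebras, $\cB$ is the $\otimes^!$-product of the ring objects of the summands.

Write $\V_\lambda=\V_{t^\lambda}$ and $\fg_\lambda=\Ad_{t^\lambda}\fg(\cO)\subset\widehat\fg$. Explicitly, for $X$ of weight $\alpha$,
\[
\Ad_{t^\lambda}(Xt^j)=Xt^{j+\alpha(\lambda)}+\delta_{j,0}\,\kappa(\lambda,X).
\]
Let $L\subset G'_\lambda$ be a reductive subgroup. By Cartan's theorem, the equivariant cohomology of a Chevalley--Eilenberg complex is its basic cohomology. Hence
\begin{equation}\label{eq:rel}
\HH_L(\cB_\lambda)=H^*(\fg_\lambda,\fl;\V)=\Ext^*_{(\widehat\fg,L)}(\V_\lambda,\V).
\end{equation}
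The ring $\HH_L$ acts by Chern--Weil classes, and composition is the Yoneda product.

\section{Costalks}\label{sec:costalk}

In this section we fix $\lambda$ and take $L=G'_\lambda$.

\subsection{Spin}
The form $\kappa+\frac12\str(\ad\cdot\ad\cdot)=(\ ,\ )$ is nondegenerate. So the Sugawara construction, with dual bases for $(\ ,\ )$, gives an operator $L_0$ on every smooth module, and $[L_0,Xt^j]=-jXt^j$. The spectral flow formula \cite{Li} reads
\begin{equation}\label{eq:flow}
\Ad_{t^\lambda}L_0=L_0+\lambda+\tfrac12\kappa(\lambda,\lambda).
\end{equation}
We call $L_0+\lambda/2$ the \emph{spin}. If $X$ has weight $\alpha$, then $Xt^j$ has spin $\alpha(\lambda)/2-j$. The spin grades $\V$ and the complex $C^*(\fg_\lambda,\fl;\V)$.

\begin{lemma}\label{lem:spin}
The cohomology \eqref{eq:rel} is concentrated in spin zero. The spin zero part of $C^*(\fg_\lambda,\fl;\V)$ is finite-dimensional in each degree.
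\end{lemma}

\begin{proof}
The generator of $\V_\lambda$ has weight $-\kappa(\lambda,\cdot)$ and is killed by \eqref{eq:flow}. So it has spin zero, and the grading on cohomology is the one induced by the spin operators of $\V_\lambda$ and $\V$. The spin operator acts on every smooth module and commutes with every homomorphism. Therefore it acts by zero on $\Ext$.

An $L$-invariant cochain of spin zero has a fixed degree for $L_0$. The $L_0$-gradings of $\fg_\lambda^*$ and $\V$ are bounded below with finite-dimensional pieces. This gives the second claim.
\end{proof}

\subsection{Cancellation of modes}\label{sec:cancel}
Working inside $\fg(\cK)$, set
\[
\fk=\fg_\lambda\cap\fg(\cO),\qquad W=\fg_\lambda/\fk,\qquad Q=\fg(\cK)/(\fg_\lambda+\fg(\cO)).
\]
The space $W$ is spanned by the $Xt^j$ with $\alpha(\lambda)\le j<0$. Thus $\dim W_0=D(\lambda)$ and $\dim W_1-\dim W_0=2s(\lambda)$.

Filter $\widehat\fg$ by placing $\fk\oplus\C$ in degree $0$, the sum $\fg_\lambda+\fg(\cO)$ in degree at most $1$, and everything in degree at most $2$. This is a Lie algebra filtration. By the PBW theorem, $\operatorname{gr}\V=\Sym W\otimes\Sym Q$, and $W$ acts on it by multiplication. Give the cochains in $W^*\subset\fg_\lambda^*$ filtration degree $-1$. Then
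\begin{equation}\label{eq:gr}
\operatorname{gr}C^*(\fg_\lambda,\fl;\V)=C^*\bigl(\fk,\fl;\ \Kos(W)\otimes\Sym Q\otimes\C_{\kappa(\lambda,\cdot)}\bigr).
\end{equation}
Here $\Kos(W)=\Sym(W^*[-1])\otimes\Sym W$, with differential given by multiplication by $\mathrm{id}_W$. The character $\kappa(\lambda,\cdot)$ compares the two lifts of $\fk$ to $\widehat\fg$.

For an even line $W$ the cohomology of $\Kos(W)$ is $W^*[-1]$, and for an odd line it is $W$. So the cohomology of \eqref{eq:gr} is that of
\begin{equation}\label{eq:small}
C^*(\fk,\fl;\ \fd\otimes\Sym Q)[-D(\lambda)],
\qquad
\fd=\det W_0^*\otimes\det W_1\otimes\C_{\kappa(\lambda,\cdot)}.
\end{equation}
By Lemma~\ref{lem:spin}, the spectral sequence which starts from the spin zero cohomology of \eqref{eq:small} converges to $\HH_L(\cB_\lambda)$. We call the weight vectors of $(\fk/\fl)^*$ and $Q$ \emph{letters}. The complex \eqref{eq:small} consists of the $L$-invariants in the span of monomials in the letters, tensored with $\fd$.

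\begin{lemma}\label{lem:letters}
The line $\fd$ has weight $(\lambda,\cdot)$ and spin $s(\lambda)$. A letter of weight $\pm\alpha$ has spin at least $|\alpha(\lambda)|/2$. The letters of spin zero span $(\fg_1^\lambda)^*$.
\end{lemma}

\begin{proof}
Write $a=\alpha(\lambda)$, and let $(-1)^\alpha$ be $1$ for even roots and $-1$ for odd roots. The weight of $\det W_0^*\otimes\det W_1$ is
\[
\sum_{a<0}(-1)^\alpha a\,\alpha=\tfrac12\str(\ad\lambda\ \ad\cdot).
\]
Adding $\kappa(\lambda,\cdot)$ gives $(\lambda,\cdot)$. For $a<0$ we have $\sum_{j=a}^{-1}(a/2-j)=|a|/2$. So the spin of $\fd$ is $-\sum_{a<0}(-1)^\alpha|a|/2=s(\lambda)$.

The letter dual to $Xt^j\in\fk$ has $j\ge\max(a,0)$, and its spin is $j-a/2\ge|a|/2$. A letter $Xt^j\in Q$ has $j<\min(a,0)$, so its spin is at least $|a|/2+1$. Spin zero occurs only for $a=j=0$, and the even elements of this kind span $\fl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
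If $s(\lambda)>0$, then \eqref{eq:small} has no element of spin zero. So $\HH_L(\cB_\lambda)=0$. Since $\cB_\lambda$ is bounded below and $L$ is connected, $\cB_\lambda=0$.

If $s(\lambda)=0$, the spin zero part of \eqref{eq:small} is $(\C[\fg_1^\lambda]\otimes\fd)^L[-D(\lambda)]$. Its differential vanishes, because $[\fg_1^\lambda,\fg_1^\lambda]\subset\fl$ and odd elements act by zero on a line. It lies in filtration degree $\dim W_1-\dim W_0=0$, so the spectral sequence degenerates.

The Chern--Weil curvature is the $\fl$-component of the bracket on $\fg_\lambda/\fl$. It pairs $Xt^{\alpha(\lambda)}$ with $Yt^{-\alpha(\lambda)}$. If $\alpha(\lambda)\ne0$, one of these two elements is nonzero in $W$, so the term lowers the filtration. The remaining terms give $x^2$ for $x\in\fg_1^\lambda$.
\end{proof}

\subsection{The general linear superalgebra}
Let $\fg=\gl(n|n+l)$ with the form $k\str(XY)$. Write a cocharacter as $\lambda=(\nu,\nu')\in\Z^n\times\Z^{n+l}$. We call it \emph{aligned} if $\nu'$ is a permutation of $(\nu,0^l)$. For $l>0$ the number $s(\lambda)$ can be negative, so Theorem~\ref{thm:A} is not sufficient.

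\begin{proposition}\label{prop:gl}
Assume that $0\le l\le|k|$ and $k\neq0$. If $\lambda$ is not aligned, then $\cB_\lambda=0$. If $\nu'=(\nu,0^l)$, then
\[
\HH_{G'_\lambda}(\cB_\lambda)=\HH_{(\GL_n)_\nu}\cdot r^\nu
\]
is free on a generator of degree $D(\lambda)+|k||\nu|$. The ring $\HH_{G'_\lambda}$ acts through restriction along $g\mapsto(g,g\oplus1)$. The parity of $r^\nu$ is that of its degree.
\end{proposition}

\begin{proof}
For $y\in\Z+\frac12$ with $y>0$, set
\[
\epsilon(y)=\#\{j:\nu'_j>y\}-\#\{i:\nu_i>y\}.
\]
For $y<0$ define $\epsilon(y)$ in the same way with the inequalities reversed. Then $\lambda$ is aligned if and only if $\epsilon=0$.

A root $\alpha$ corresponds to a pair of entries of $\lambda$, and $|\alpha(\lambda)|$ is the number of $y$ which separate them. Among the unordered pairs separated by a given $y$, the odd ones outnumber the even ones by $\epsilon(y)(\epsilon(y)-l)$. Setting $P_\pm=\sum_{\pm y>0}\epsilon(y)$, we get
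\[
2s(\lambda)=\sum_y\epsilon(y)^2-lP_+-lP_-.
\]

Let $\eta_\pm\in\fl$ be the projector onto the basis vectors on which $\pm\lambda>0$. Then $(\lambda,\eta_\pm)=\mp kP_\pm$. A letter has $\eta_\pm$-weight of absolute value $1$ if its two entries are separated by $\pm\frac12$, and weight $0$ otherwise. So a monomial occurring in \eqref{eq:small} contains at least $|kP_+|$ letters separated by $\frac12$, and at least $|kP_-|$ letters separated by $-\frac12$. By Lemma~\ref{lem:letters}, twice its total spin is at least
\[
2s(\lambda)+|kP_+|+|kP_-|\ \ge\ \sum_y\epsilon(y)^2 .
\]
If $\lambda$ is not aligned, there is thus no element of spin zero, and $\cB_\lambda=0$.

If $\lambda$ is aligned, then $s(\lambda)=0$ and Theorem~\ref{thm:A} applies. Let $m_j$ be the multiplicity of $j$ in $\nu$. Then
\[
\fg^\lambda=\gl(m_0|m_0+l)\oplus\bigoplus_{j\ne0}\gl(m_j|m_j).
\]
Write an odd element of the $j$-th block as $(A_j,B_j)$, where $A_j$ maps the even space to the odd one. For $j=0$ the invariants are the invariant polynomials in $B_0A_0$.

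For $j\neq0$, consider the dense locus where $A_j$ is invertible (if $kj<0$) or where $B_j$ is invertible (if $kj>0$), and normalize that matrix to the identity. This shows that the required semi-invariants are exactly the products of
\begin{equation}\label{eq:delta}
\det(A_j)^{(kj)_-}\det(B_j)^{(kj)_+}
\end{equation}
with invariant polynomials in $B_jA_j$. Let $r^\nu$ be the product of the elements \eqref{eq:delta}. The module structure follows from $x^2=(BA,AB)$. The parity statement follows from $\dim W_1=D(\lambda)$.
\end{proof}

\begin{remark}
The bound on $l$ cannot be dropped. For $n=0$, $l=2$, $k=1$ and $\nu'=(1,-1)$, the spin zero part of \eqref{eq:small} is one-dimensional, so $\cB_\lambda\ne0$.
\end{remark}

\section{Products}\label{sec:prod}

We keep the assumptions of Proposition~\ref{prop:gl}. Fix $m\le n$ and decompose
\[
\C^{n|n+l}=U_1\oplus\dots\oplus U_m\oplus U_0,\qquad U_i=\C^{1|1}\ \ (i\geq1),\qquad U_0=\C^{p|p+l},
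\]
where $p=n-m$. Let $S=(\C^\times)^m$ act on $U_i$ by its $i$-th coordinate and trivially on $U_0$. Let $L'$ be its centralizer in $G'$. Let $\phi_1,\dots,\phi_m$ be the coordinates on $\fs=\operatorname{Lie}S$. A cocharacter $\mu\in\Z^m$ of $S$ is aligned, so it has a class $r^\mu$.

\begin{proposition}\label{prop:prod}
There is a homomorphism of $\Z^m$-graded algebras
\[
\rho\colon\bigoplus_{\mu\in\Z^m}\HH_{L'}(\cB_\mu)\longrightarrow\bigoplus_{\mu\in\Z^m}\C(\fs)z^\mu,
\]
linear over $\HH_{L'}\to\HH_S$ and equivariant for permutations of $1,\dots,m$, such that
\[
\rho(r^\mu)\doteq\Eu_{\GL_{n+l}}(\mu)\big|_{\fs}\ \prod_i\phi_i^{(|k|-l)(\mu_i)_-}\ z^\mu .
\]
\end{proposition}

Let $\fq=\bigoplus_{i\ge1}\mathfrak{sl}(U_i)$, so that $\fq_0=\fs$. Write $x\in\fq_1$ as $(a_i,b_i)_i$, where $a_i$ maps the even line of $U_i$ to the odd one. Then $H^*(\fq,\fs)=\C[a_i,b_i]$, and $\phi_i$ acts as $a_ib_i$. We first compute an Euler class, by a formula modelled on the Thom form of Mathai and Quillen \cite{MQ}.

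\begin{lemma}\label{lem:euler}
Let $W$ be a finite-dimensional $(\fq,S)$-module. Assume that the map $x_W\colon W_1\to W_0$ is invertible for generic $x\in\fq_1$, and let $D=\dim W_0$. Then the constant term map $\Kos(W)\to\C$ sends a generator of $H^D(\fq,\fs;\Kos(W))\cong\C$ to a nonzero multiple of $\det(x_W)$.
\end{lemma}

\begin{proof}
The $S$-modules $W_0$ and $W_1$ are isomorphic, so $\Kos(W)\simeq\C[-D]$. Relative cochains are polynomial maps $\fq_1\to\Kos(W)^S$. Their differential is multiplication by $\mathrm{id}_W$ plus the action of $x$.

Regard $\Xi=x_W^{-1}\in W_0^*\otimes W_1$ as an element of $\Kos(W)$. As an odd endomorphism of $W$, it satisfies $x\Xi+\Xi x=\mathrm{id}_W$. Therefore, for the appropriate sign,
\[
\Theta=\det(x_W)\exp(\pm\Xi)
\]
is closed. The generators coming from $W_0^*$ and $W_1$ are exterior variables. So the coefficients of $\Theta$ are, up to sign, the minors of $x_W$. Hence $\Theta$ is a polynomial cochain of degree $D$.

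Its value at $x=0$ spans $\det W_0^*\otimes\det W_1$, so it represents a generator. Its constant term is $\det(x_W)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prod}]
Lift the elements $t^\mu$ to $\widehat G'$ by the canonical splitting, and grade each $\V_\mu$ by $L_0$. By the proof of Lemma~\ref{lem:spin}, the groups $\Ext_{(\widehat\fg,L')}(\V_\mu,\V)$ can be computed in the category of graded modules. On this category consider the functor $\Phi$ which takes the $S$-invariant vectors of degree zero. It is an exact functor to $(\fq,S)$-modules.

By \eqref{eq:kappa}, the form $\kappa$ vanishes on $\fs\times\fs$. So $\Ad_{t^\mu}$ fixes $\fq$ pointwise, and by \eqref{eq:flow} it changes $L_0$ only by $\mu\in\fs$. Therefore $\Phi$ is unchanged by twisting by $t^\mu$. In particular $\Phi(\V_\mu)=\Phi(\V)=\C$. Applying $\Phi$ gives maps
\[
\Ext_{(\widehat\fg,L')}(\V_\mu,\V)\longrightarrow\Ext_{(\fq,S)}(\C,\C)=\C[a_i,b_i]
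\]
which respect products and permutations. On cochains, they restrict to $\fq$ and project $\V$ onto the vacuum vector.

We now compute the image of $r^\mu$. By the proof of Theorem~\ref{thm:A}, this class is represented by a cocycle of filtration degree $0$. Every term of negative filtration degree involves $W^*$, so it restricts to zero on $\fq\subset\fk$. We may therefore compute in \eqref{eq:gr}. By Lemma~\ref{lem:euler}, the image is, up to a constant, $\det(x_W)$ times the restriction of the product of the elements \eqref{eq:delta}.

As a $\fq$-module,
\[
W=\bigoplus_{i,j\geq1}\Hom(U_j,U_i)^{\oplus(\mu_j-\mu_i)_+}
\oplus\bigoplus_{i\geq1}\Hom(U_0,U_i)^{\oplus(\mu_i)_-}
\oplus\bigoplus_{i\geq1}\Hom(U_i,U_0)^{\oplus(\mu_i)_+}.
\]
On $\Hom(U_j,U_i)$ the map $x_W$ has matrix $\left(\begin{smallmatrix}b_i&a_j\\ b_j&a_i\end{smallmatrix}\right)$, whose determinant is $\phi_i-\phi_j$. On $\Hom(U_0,U_i)$ the determinant is $\pm\phi_i^pa_i^l$, and on $\Hom(U_i,U_0)$ it is $\pm\phi_i^pb_i^l$. In particular Lemma~\ref{lem:euler} does apply.

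Now specialize to $a_i=1$, $b_i=\phi_i$, and multiply by $z^\mu$. Since
\[
\Eu_{\GL_{n+l}}(\mu)\big|_\fs\doteq\prod_{i,j}(\phi_i-\phi_j)^{(\mu_j-\mu_i)_+}\prod_i\phi_i^{(p+l)|\mu_i|},
\]
the image of $r^\mu$ is a nonzero multiple of
\[
\Eu_{\GL_{n+l}}(\mu)\big|_\fs\ \prod_i\phi_i^{(k\mu_i)_+-l(\mu_i)_-}\ z^\mu .
\]
For $k<0$ the exponent of $\phi_i$ is $(|k|-l)(\mu_i)_-$, as required. For $k>0$ it is $(k-l)(\mu_i)_-+k\mu_i$, and we compose with the automorphism $z_i\mapsto\phi_i^{-k}z_i$.
\end{proof}

\section{Identification with the magnetic Coulomb branch}\label{sec:proof}

Fix a reduced Chern--Simons quiver. Reversing a hyper edge and changing the sign of $k_e$ changes neither $\fg$ nor its form. So we may orient all hyper edges away from the roots. Each vertex $v$ other than a root is then the target of a unique hyper edge.

Let $\cB_e$ be the ring object of the hyper edge $e$, pulled back to $\Hk_G$. Then $\cA=\HH(\cF)$, where
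\[
\cF=\cR_N\otimes^!\bigotimes\nolimits_e^!\cB_e.
\]
Let $S$ be the diagonal torus of $H$, with Lie algebra $\fs$, cocharacter lattice $\Lambda$ and Weyl group $W_H$. Let $L$ be its centralizer in $G$.

\subsection{The monopole formula}

\begin{lemma}\label{lem:mono}
The costalk $\cF_\lambda$ vanishes unless $\lambda$ is conjugate to an element of $\Lambda$. For $\lambda\in\Lambda$, we have $\HH_{G_\lambda}(\cF_\lambda)=\HH_{H_\lambda}\cdot r^\lambda$, where $r^\lambda$ is the product of the generators of the factors.

The cohomology of every closed union of orbits injects into $\cA$. The graded piece of $\cA$ attached to $\Gr^\lambda$ is free of rank one over $\HH_{H_\lambda}$, on a generator of degree
\begin{equation}\label{eq:degree}
\sum_{\chi\text{ weight of }N_{\mg}}|\chi(\lambda)|-\sum_{\alpha\text{ root of }H}|\alpha(\lambda)|.
\end{equation}
\end{lemma}

\begin{proof}
A cocharacter is aligned at every hyper edge exactly when it is conjugate into $\Lambda$. So the vanishing follows from Proposition~\ref{prop:gl}.

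Let $\lambda\in\Lambda$. By the same proposition, $\HH_{G_\lambda}(\cB_{e,\lambda})$ is a cyclic module. Its relations express the polynomial generators at the target of $e$ in terms of those at the source. The edges form a forest and have distinct targets, so all these relations together form a regular sequence. The quotient by them is $\HH_{H_\lambda}$. The K\"unneth spectral sequence now gives $\HH_{G_\lambda}(\cF_\lambda)$.

Let $d_v$ be the dimension of the factor of $\Gr^\lambda$ at the vertex $v$, and let $\lambda_\tau$ be the component of $\lambda$ in $\GL_{m_\tau}$. For a hyper edge $e\colon u\to v$ in $\tau$ we have $d_v=d_u+l_e|\lambda_\tau|$. So its generator has degree
\[
d_u+d_v+|k_e||\lambda_\tau|=2d_v+(|k_e|-l_e)|\lambda_\tau|.
\]
Add these degrees and that of the generator of $\cR_N$, and subtract $2\sum_vd_v$. This gives \eqref{eq:degree}. The parity of the degree is constant on each component of $\Gr_G$. Hence all connecting maps in the long exact sequences for unions of orbits vanish.
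\end{proof}

\subsection{Abelianization}

\begin{lemma}\label{lem:ab}
There is an injective algebra homomorphism
\[
\Ab\colon\cA\longrightarrow\Bigl(\bigoplus_{\mu\in\Lambda}\C(\fs)z^\mu\Bigr)^{W_H}
\]
with the following property. Suppose that $\xi$ is supported on $Z$. Then $\Ab(\xi)$ involves only those $z^\mu$ with $t^\mu\in Z$. If $\Gr^\lambda$ is open in $Z$ and $\xi$ restricts to $fr^\lambda$ on it, then the coefficient of $z^\lambda$ is
\begin{equation}\label{eq:lead}
c_\lambda\, f\,e_{N_{\mg}}(\lambda)/\Eu_H(\lambda),
\end{equation}
where $c_\lambda\in\C^\times$ depends only on $\lambda$.
\end{lemma}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:loc}. By Lemma~\ref{lem:mono}, the module $\HH_T(\cF_\mu)$ is supported on the set of $\phi\in\mathfrak t$ for which the pair $(\phi,\mu)$ is Weyl conjugate to a pair in $\fs\times\Lambda$.

Suppose that a generic $\phi\in\fs$ has this property. At each vertex $v$ of a tree, the list of pairs $(\phi_{v,i},\mu_{v,i})$ is then a permutation of the list at the root, padded with copies of $(0,0)$. The entries of $\phi$ at the root are distinct and nonzero. This forces $\mu\in\Lambda$, as required.

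We obtain a homomorphism $\cA\to E(\cF)_\fp$. By the proof of Lemma~\ref{lem:mono} and flat base change, $\HH_L(\cF_\mu)$ is the tensor product over $\HH_L$ of the contributions of $\cR_N$ and the $\cB_e$. In each factor parity agrees with degree, so products in the tensor product involve no signs.

Apply (C1) to $\cR_N$, and apply Proposition~\ref{prop:prod} with $m=m_\tau$ to each hyper edge of $\tau$. Multiplying the coefficients of $z^\mu$ gives a $W_H$-equivariant homomorphism $E(\cF)_\fp\to\bigoplus_\mu\C(\fs)z^\mu$. It sends $r^\lambda$ to a nonzero multiple of
\[
e_{N_{\mg}}(\lambda)\prod_{v\text{ not a root}}\Eu_{\GL_{n_v}}(\lambda)\big|_\fs\ z^\lambda
=e_{N_{\mg}}(\lambda)\,\frac{\Eu_G(\lambda)|_\fs}{\Eu_H(\lambda)}\,z^\lambda .
\]
Let $\Ab$ be the composite. Its image is $W_H$-invariant because the classes in $\cA$ are $G$-equivariant. The statement on supports and formula \eqref{eq:lead} follow from Lemma~\ref{lem:loc}.

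Let $\xi\neq0$ and take the smallest $Z$ supporting it. Then $\xi$ has nonzero restriction to every open orbit of $Z$. By \eqref{eq:lead}, $\Ab(\xi)\ne0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By (C2) and Lemma~\ref{lem:ab}, both $\cC=\cC(H,N_{\mg})$ and $\cA$ are subalgebras of $\bigoplus_\mu\C(\fs)z^\mu$. We show that they are equal.

Let $\lambda\in\Lambda$ have all its entries in $\{0,1\}$, or all in $\{0,-1\}$. Then $\lambda$ is minuscule for both $H$ and $G$, so both orbits are closed. The elements of $\Lambda$ conjugate to $\lambda$ under $G$ form the single orbit $W_H\lambda$.

For $f\in\HH_{H_\lambda}$, the class $c_\lambda^{-1}fr^\lambda\in\cA$ is thus $W_H$-invariant, involves only $z^\mu$ with $\mu\in W_H\lambda$, and has $z^\lambda$-coefficient $fe_{N_{\mg}}(\lambda)/\Eu_H(\lambda)$. These properties determine it, and the corresponding class of (C2) has the same properties. By (C3), it follows that $\cC\subset\cA$. By \eqref{eq:degree} these generators have the same degree in both algebras, so the inclusion is graded.

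Now let $\lambda\in\Lambda$ and $f\in\HH_{H_\lambda}$ be arbitrary, and let $\xi\in\cC$ be a class as in (C2). It involves only $z^\mu$ with $t^\mu\in\overline{\Gr_H^\lambda}\subset\overline{\Gr_G^\lambda}$. Regard $\xi$ as an element of $\cA$ and apply \eqref{eq:lead} to the open orbits of its smallest support. This shows that $\xi$ is supported on $\overline{\Gr_G^\lambda}$, and that it restricts to $c_\lambda^{-1}fr^\lambda$ on $\Gr_G^\lambda$. By Lemma~\ref{lem:mono}, such classes span $\cA$. Hence $\cC=\cA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A Coulomb branch is normal and has dimension twice the rank of the gauge group. It is unchanged by dualizing a summand of the matter representation \cite[\S6]{BFN}. It has symplectic singularities by \cite{Bel}.

(1) The quiver has two vertices, of ranks $n$ and $n+l$, joined by one edge of each kind. So $H=\GL_n$. The twisted edge gives one adjoint representation and $l$ flavours. The hyper edge gives $k-l$ flavours. The Coulomb branch of the Jordan quiver with $k$ flavours is $\Sym^n(\C^2/\Z_k)$ \cite[Prop.~3.24]{BFNquiver}.

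(2) Let $n$ be the common rank. The magnetic quiver is the cycle with $p$ vertices, constant dimension vector $n$, and total framing $kq$. The associated weight is dominant. The identification of its Coulomb branch is due to Nakajima and Takayama \cite{NT}.

(3) The move replaces a hyper edge followed by a twisted edge, with ranks $(n_0,n_1,n_2)$, by the same two edges in the opposite order, with ranks $(n_0,\,n_0+n_2+k-n_1,\,n_2)$. Set $l=n_1-n_0$. The jump across the hyper edge is $|l|$ before the move and $|k-l|$ after it. As both quivers are reduced, $0\le l\le k$.

In both quivers the middle vertex is then a leaf of its tree, and it need not be taken as the root. So $H$ is the same for both. In both quivers, the two edges contribute to \eqref{eq:mag} a bifundamental representation between the outer vertices, $k-l$ flavours at the first of them, and $l$ flavours at the second. The two magnetic theories therefore agree, up to trivial summands and duals.
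\end{proof}

\end{document}
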